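# AMBLE: Sampling Random Walks from Adversarial Fully-dynamic Streams in Optimal Sublinear Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** *"Solvitur ambulando"* ("It is solved by walking") – Latin saying.

We determine the space needed to sample a $k$-step random walk, started at a uniformly random vertex, in one pass over an adversarially ordered stream of edges. For undirected graphs with $n$ vertices and at most $m\ge n$ edges, and for small error, it is
$$\tilde\Theta\Big(n^{1-1/k}+n\,(m/n^2)^{1/\lfloor k/2\rfloor}\Big).$$
Earlier algorithms needed either $\Omega(n)$ space, a random edge order, or a large minimum degree. Our algorithm, AMBLE, allows deletions, while the matching lower bound uses only insertions.

We also obtain tight bounds for all branching random walks of constant size. Finally, we show that estimating the spectrum of an arbitrary graph to Wasserstein distance $\varepsilon$ takes space $n^{1-\Theta(\varepsilon)}$.

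## 1. Introduction

Short random walks from random vertices are a basic tool for analyzing large graphs. They are used to estimate PageRank, return probabilities and the spectrum, and their branching variants underlie many property testers. A walk is easy to generate when the graph can be queried. It is much harder when the graph arrives as a *stream*, because the edges leaving a vertex may be gone before the algorithm learns that the walk visits it.

The algorithms for general graphs in adversarial order use $\Omega(n)$ space [4, 8, 14]. Kallaugher, Kapralov and Price [17] broke this barrier by assuming that the edges arrive in *random order*. They also showed that, even in random order, sublinear space is impossible if the start vertex is prescribed or if the graph is directed. This leaves one case: can a walk from a uniformly random vertex of an undirected graph be sampled in sublinear space when the order is *adversarial*?

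Subsampling the vertices works when degrees are bounded, but general graphs raise two difficulties. First, many walks may pass through a few vertices of high degree, which cannot be recognized until the stream ends. Second, a sampled vertex may have too many edges to store, even counting only edges to other sampled vertices.

**Contributions.** We answer the question with matching upper and lower bounds.

- We give a one-pass algorithm for fully-dynamic streams that samples a $k$-step walk with error $\varepsilon$ in space
$$\mathrm{poly}\big(k,\log(n/\varepsilon)\big)\cdot\Big(n^{1-1/k}+n\,(m/n^2)^{1/\lfloor k/2\rfloor}\Big).$$
For example, four steps take $\tilde O(n^{3/4}+\sqrt m)$ bits.
- We prove that both terms are necessary when $\varepsilon\le 2^{-8(k+1)}$, even without deletions. For fixed $k\ge2$, space $n^{1-\Omega(1)}$ is therefore possible exactly when $m\le n^{2-\Omega(1)}$. For error $n^{-16}$, the bounds match up to polylogarithmic factors for all $2\le k\le\log n$.
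- We prove both bounds for walks indexed by any rooted tree. As a consequence, every algorithm that makes a constant number of random-neighbor queries can be simulated in one pass and sublinear space on graphs with $n^{2-\Omega(1)}$ edges.
- We show that return probabilities, and hence the spectrum, can be estimated in sublinear space at every density.

**Paper organization.** Sect. 2 defines the problem and Sect. 3 reviews earlier work. Sect. 4 contains the algorithms and their analysis, and Sect. 5 the lower bounds. Sect. 6 concludes. Three technical lemmas are proved in Appendix A.

## 2. Preliminaries

The input is a sequence of edge insertions and deletions on the vertex set $V=[n]$, chosen independently of the algorithm's random bits. The final graph $G=(V,E)$ is simple and undirected. The algorithm knows $n$ and a bound $m\ge|E|$, where $n\le m\le n^2$. Intermediate graphs may have more edges.

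We write $d(v)$ for the degree of $v$. An isolated vertex is treated as its own only neighbor, with $d(v)=1$. Logarithms are in base 2, and $\tilde O$ and $\tilde\Theta$ hide factors polylogarithmic in $n$.

**Tree-indexed walks.** Let $\mathcal T$ be a tree with root $o$. We speak of *nodes* of $\mathcal T$ and *vertices* of $G$. The parent of $y\ne o$ is $y^-$. A node is *internal* if it has a child, and a *leaf* otherwise. We use four parameters:

- $\ell$ is the number of nodes;
- $D$ is the maximum degree of $\mathcal T$;
- $k$ is the number of internal nodes;
- $h$ is the largest number of pairwise non-adjacent internal nodes other than $o$.

A *walk* is a map $\omega$ from nodes to vertices such that each $\omega(y)$ is a neighbor of $\omega(y^-)$. The *random walk* $W$ maps $o$ to a uniform vertex, and each other node $y$ to an independent uniform neighbor of $W(y^-)$. Its law is
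$$P(\omega)=\frac1n\prod_{y\ne o}\frac1{d(\omega(y^-))}.$$
The ordinary $k$-step walk is the case of a path rooted at one end. There $\ell=k+1$, $D=2$ and $h=\lfloor k/2\rfloor$, so $\ell/h\le4$.

*Problem definition.* A *sampler with error $\varepsilon$* reads the stream once and produces an output whose law is within total variation distance $\varepsilon$ of $P$. We show that its space is governed by
$$S=n^{1-1/k}+n\,(m/n^2)^{1/h}.$$

For a vertex fixed in advance, an $L_0$-sampler [15] returns a uniform neighbor, or detects that there is none, with error $\varepsilon$ in $\mathrm{polylog}(n/\varepsilon)$ bits. This settles $k\le1$. We assume from now on that $k\ge2$, so that $\ell\ge3$ and $h\ge1$.

## 3. Related work

Das Sarma et al. [8] sample a $k$-step walk in $\tilde O(n)$ space and $\tilde O(\sqrt k)$ passes. Jin [14] shows that one pass needs $\tilde\Theta(n\sqrt k)$ space for a prescribed start in an undirected graph. Chen et al. [4] obtain the same bound for directed graphs with two passes. Efremenko et al. [10] use less space when the minimum degree $d_{\min}$ is large. In random order, walks from random vertices [17] and constant-query one-sided testers [7] need only a constant number of words.

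| Work | One pass | Any order | Assumption | Space |
|---|---|---|---|---|
| [8] | ✗ | ✓ | none | $\tilde O(n)$ |
| [14] | ✓ | ✓ | none | $\tilde O(n\sqrt k)$ |
| [10] | ✓ | ✓ | minimum degree | $\tilde O(nk/d_{\min})$ |
| [17] | ✓ | ✗ | uniform start | $\varepsilon^{-O(k)}2^{O(k^2)}$ words |
| This work | ✓ | ✓ | uniform start | $\tilde\Theta(S)$ |

*Table I. Sampling a $k$-step walk in an undirected graph.*

In adversarial order, vertex subsampling has been used to find small components and bounded-degree neighborhoods [12, 21]. Azarmehr et al. [2, 3] handle unbounded degrees in Max-DICUT and other constraint satisfaction problems by sampling low-degree and high-degree vertices differently. They estimate an objective value and do not sample walks. The spectrum can be estimated from return probabilities [6], and in a dynamic stream from a spectral sparsifier [18], which takes $\Omega(n)$ space.

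Our algorithm combines several known devices:

- degree-dependent sampling rates, in the spirit of precision sampling [1];
- size estimation by minima of exponentials [5];
- keeping an edge with probability inverse to its smaller end degree [22];
- weighting a sampled subgraph by the inverse of its inclusion probability, as in streaming triangle counting [9];
- a final rejection step, as in [17].

The analysis uses reversibility, as does [14], and a moment method for subgraph counts [13]. The lower bounds use the hidden hypermatching problem [11, 23], which was applied to spectral quantities in [20]. What is new is the joint choice of vertex and edge rates, the overlap bound that it satisfies (Lemma 4.3), and the matching construction of Sect. 5.1.

## 4. Algorithms

**Parameters.** Let $\Lambda=\lceil C\log(\ell n/\varepsilon)\rceil$ for a large absolute constant $C$, and let $L=16\ell^2\Lambda$. A quantity is *negligible* if it is at most $(\ell n\Lambda)^{O(1)}2^{-\Lambda}$. For $C$ large, it is then at most $\varepsilon$.

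By at most doubling $m$, we may assume that $\Delta=m/n$ is a power of two. Let $p$ be the smallest power of two with
$$p\ge\big(5(\Lambda+1)^\ell\big)^{1/h}\max\big\{n^{-1/k},(\Delta/n)^{1/h}\big\}.$$
Since $h\le k$, we have $pn\ge5$ and
$$\delta:=5\max\Big\{\frac1{np^k},\frac{\Delta}{np^h}\Big\}\le(\Lambda+1)^{-\ell}.\tag{1}$$
If $p\ge1$, we can afford $\ell$ independent $L_0$-samplers at every vertex, which solves the problem. We therefore assume $p<1$.

**Rates.** A *class* is a power of two in $[1,n]$, or $\infty$. For classes $a,b$ define
$$q(a)=\min\big\{1,\;p\max\{1,a/\Delta\}\big\},\qquad r(a,b)=\min\Big\{1,\;\frac{p}{q(a)\,q(b)\min\{a,b,\Delta\}}\Big\}.$$
For finite $a$,
$$q(a)\min\{a,\Delta\}\le pa,\quad\text{with equality if }a\le\Delta/p.\tag{2}$$

**Hash functions.** We use the following mutually independent functions. Each is $8\Lambda$-wise independent and takes $O(\Lambda^2)$ bits to store.

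- $U_x(v)$ for each node $x$, and $A_y(v,w)$ for each node $y\neq o$. Their values are uniform on the multiples of $2^{-\Lambda}$ in $(0,1]$. All rates are such multiples.
- $\xi_{y,i}(v,w)$ for $y\ne o$ and $i\in[L]$. Their values are discretized exponentials: they lie in $[0,\Lambda]$, and their distribution function is within $2^{1-\Lambda}$ of $1-e^{-t}$.

### 4.1 Sampling a walk – AMBLE

AMBLE runs $6\Lambda$ independent *trials* in parallel and returns the output of the first one that does not fail. We first describe the sample that a trial collects, in terms of the final graph. Lemma 4.5 shows how to obtain it from the stream.

The *estimates* of the inverse degrees are
$$X_y(v)=\frac1L\sum_{i=1}^L\ \min_{w:\,vw\in E}\xi_{y,i}(v,w),$$
with $X_y(v)=1$ for isolated $v$. They are *accurate* if $|d(v)X_y(v)-1|\le1/(2\ell)$ for all $y$ and $v$.

A *slot* is a pair $(x,v)$ of a node and a vertex. If $x$ is a leaf, the slot has class $a_x(v)=\infty$. If $x$ is internal with first child $y$, then $a_x(v)$ is the largest power of two not exceeding $\max\{1,1/(2X_y(v))\}$. Accurate estimates give
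$$a_x(v)\le d(v)\le5a_x(v)\quad\text{for internal }x.\tag{3}$$

The slot $(x,v)$ is *selected* if $U_x(v)\le q(a_x(v))$. A *link* is a triple $(y,v,w)$ with $y\ne o$ and $w$ a neighbor of $v$. It is *selected* if the slots $(y^-,v)$ and $(y,w)$ are selected and
$$A_y(v,w)\le r\big(a_{y^-}(v),a_y(w)\big).$$
A walk $\omega$ is *present* if all its links $(y,\omega(y^-),\omega(y))$ are selected.

For a map $\varphi$ from a set $I$ of nodes to $V$, write $a_x=a_x(\varphi(x))$ and
$$\pi(\varphi)=\prod_{x\in I}q(a_x)\prod_{y:\ y,\,y^-\in I}r(a_{y^-},a_y).$$
Given the estimates, a walk $\omega$ is present with probability $\pi(\omega)$.

> **ALGORITHM 1: One trial of AMBLE**
>
> 1. During the stream, maintain the sketch of Lemma 4.5.
> 2. At the end, recover the selected links and the estimates at the selected internal slots.
> 3. Give each present walk the weight $\hat P(\omega)/\pi(\omega)$, where $\hat P(\omega)=\frac1n\prod_{y\ne o}X_y(\omega(y^-))$. Let $Z$ be the total weight.
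> 4. If $Z>8$, fail. Otherwise output each present walk with probability one eighth of its weight, and fail with the remaining probability.

The weights are products over the nodes and edges of $\mathcal T$. Steps 3 and 4 can thus be done by dynamic programming on $\mathcal T$, without listing the walks.

#### 4.1.1 Analysis

**Theorem 4.1.** *AMBLE is a sampler with error $\varepsilon$ for fully-dynamic streams, and it uses $(\ell\log(n/\varepsilon))^{O(\ell/h)}\cdot S$ bits. For $k$-step walks this is $\mathrm{poly}(k,\log(n/\varepsilon))\cdot S$.*

Every walk has probability at least $n^{-\ell}$. Running AMBLE with error $\varepsilon n^{-\ell}$ therefore gives each walk its correct probability up to a factor $1\pm\varepsilon$, within the same space bound.

The proof has three parts: the weights have the right expectation, $Z$ rarely exceeds 8, and the sample can be recovered in small space.

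#### 4.1.2 Expectation

Let $\mathcal A$ be the event that the estimates are accurate. The minimum of $d$ independent exponentials has mean $1/d$, which leads to the following lemma. Its proof is in Appendix A.1.

**Lemma 4.2.** *Except with negligible probability, $\mathcal A$ holds and every minimum in the definition of every $X_y(v)$ is at most $\Lambda/d(v)$. Moreover, for a negligible $\eta$ and every walk $\omega$,*
$$\mathbb E\big[\hat P(\omega)\mathbf 1_{\mathcal A}\big]=(1\pm\eta)P(\omega).$$

#### 4.1.3 Concentration

Fix accurate estimates. The key fact is that a partial walk is much more likely to be sampled than to be followed by $W$, unless it is sampled with certainty.

**Lemma 4.3.** *If $\varphi:I\to V$ has $\pi(\varphi)<1$, then $\Pr(W|_I=\varphi)\le\delta\,\pi(\varphi)$.*

*Proof.* Leaves have rate $q(\infty)=1$ and are pairwise non-adjacent, so $I$ contains an internal node. Choose an internal *anchor* $z\in I$, to be specified below. For $x\ne z$, let $x'$ be the neighbor of $x$ in the direction of $z$. Note that $x'$ is internal. Reversing the path from $o$ to $z$ gives
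$$P(\omega)=\frac{d(\omega(z))}{n\,d(\omega(o))}\prod_{x\ne z}\frac1{d(\omega(x'))}.$$
The product is the law of the random walk that starts at $\omega(z)$ and is indexed by $\mathcal T$ rerooted at $z$.

Call $x\in I\setminus\{z\}$ *attached* if $x'\in I$. Attached nodes correspond bijectively to the tree edges inside $I$. Expose the rerooted walk outward from $z$. If it agrees with $\varphi$ so far, then it agrees at an attached node $x$ with probability at most $1/d(\varphi(x'))$. By (3),
$$\frac{\Pr(W|_I=\varphi)}{\pi(\varphi)}\le\prod_{x\in I}F_x,$$
where
$$F_z=\begin{cases}\dfrac1{n\,q(a_z)}&z=o,\\[2mm] \dfrac{5a_z}{n\,q(a_z)}&z\ne o,\end{cases}\qquad F_x=\begin{cases}\dfrac1{a_{x'}\,q(a_x)\,r(a_{x'},a_x)}&x\text{ attached},\\[2mm] \dfrac1{q(a_x)}&x\ne z\text{ not attached}.\end{cases}$$
For attached $x$, the definition of $r$ and (2) give
$$F_x\le\max\Big\{\frac1{a_{x'}q(a_x)},\ \frac{q(a_{x'})\min\{a_{x'},\Delta\}}{p\,a_{x'}}\Big\}\le\max\Big\{\frac1{a_{x'}q(a_x)},\,1\Big\}.\tag{4}$$
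Hence $F_x\le1/q(a_x)\le1/p$ for all $x\neq z$, and $F_x\le1$ for leaves.

If $o\in I$, take $z=o$. There are at most $k$ internal nodes, so the product is at most $1/(np^k)$.

Now suppose $o\notin I$. Let $a$ be the smallest class in $I$, and take for $z$ a node of class $a$. There are three cases.

- **$a<1/p$.** Then $F_z\le5/(np^2)$, and $I$ has at most $k-2$ other internal nodes. The product is at most $5/(np^k)$.

- **$1/p\le a\le\Delta/p$.** Then $q(a)\ge pa/\Delta$, so $F_z\le5\Delta/(np)$. Every attached $x$ has $a_{x'}\ge1/p$, so $F_x\le1$ by (4). Of two adjacent nodes in $I$, the one farther from $z$ is attached. Thus $z$ and the unattached internal nodes of $I$ are pairwise non-adjacent, and there are at most $h$ of them in total. The product is at most $5\Delta/(np^h)$.

- **$a>\Delta/p$.** Then every node of $I$ has $q=1$, and every tree edge inside $I$ has $r=p/\Delta$. Such an edge exists because $\pi(\varphi)<1$. Take instead its parent end as $z$, and let $x$ be its child end. Then $F_zF_x=5\Delta/(np)$, and all other factors are at most 1.

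In every case the product is at most $\delta$. ∎

**Lemma 4.4.** *Given accurate estimates, $\mathbb E[Z\,\mathbf 1_{Z>8}]\le4\cdot2^{-\Lambda}$.*

*Proof.* Let $0\le j\le\Lambda$, and condition on the presence of walks $\omega_1,\dots,\omega_j$. For a walk $\omega$, let $I(\omega)$ be the set of nodes $x$ with $\omega(x)\in\{\omega_1(x),\dots,\omega_j(x)\}$.

Every slot or link that $\omega$ shares with these walks lies inside $I(\omega)$. Each hash function is evaluated at no more than $\Lambda+1$ points, so the other conditions for the presence of $\omega$ are independent of the conditioning. The conditional probability that $\omega$ is present is therefore at most $\pi(\omega)/\pi(\omega|_{I(\omega)})$. Also $\hat P\le(1+\frac1{2\ell})^\ell P\le2P$. Hence
$$\mathbb E[Z\mid\omega_1,\dots,\omega_j\text{ present}]\le2\sum_\omega\frac{P(\omega)}{\pi(\omega|_{I(\omega)})}.$$

The terms with denominator 1 sum to at most 1. Group the remaining terms by the partial map $\omega|_{I(\omega)}$. There are at most $(j+1)^\ell$ groups, and each sums to at most $\delta$ by Lemma 4.3. By (1), the conditional expectation is at most 4.

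Expanding $Z^j$ as a sum over $j$-tuples of walks now gives $\mathbb E[Z^{j+1}]\le4\,\mathbb E[Z^j]$. Therefore
$$\mathbb E[Z\mathbf 1_{Z>8}]\le8^{-\Lambda}\,\mathbb E[Z^{\Lambda+1}]\le8^{-\Lambda}4^{\Lambda+1}.\qquad∎$$

#### 4.1.4 Space and update time

The classes are unknown while the stream is being read, so we keep a sketch for every possible class and pair of classes. Each selected link is recovered from its end of smaller class, where few other links compete with it. The details are in Appendix A.2.

**Lemma 4.5.** *There is a linear sketch of $\mathrm{poly}(\ell,\Lambda)\cdot pn$ bits, with update time $\mathrm{poly}(\ell,\Lambda)$, from which one can recover the selected internal slots, their estimates, and the selected links, except with negligible probability.*

*Proof of Theorem 4.1.* Consider an ideal trial that knows the selected slots and links, and fails if $\mathcal A$ does not hold. By Lemmas 4.2 and 4.5, it differs from a real trial with negligible probability. It outputs $\omega$ with probability
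$$\frac18\,\mathbb E\Big[\mathbf 1_{\mathcal A}\,\mathbf 1_{Z\le8}\,\mathbf 1_{\omega\text{ present}}\,\frac{\hat P(\omega)}{\pi(\omega)}\Big].$$
Without the factor $\mathbf 1_{Z\le8}$, this equals $(1\pm\eta)P(\omega)/8$ by Lemma 4.2. By Lemma 4.4, that factor removes at most $2^{-\Lambda}$ from the sum over all $\omega$.

So, up to negligible total variation distance, a trial outputs a sample from $P$ with probability $1/8$ and fails otherwise. Since $(7/8)^{6\Lambda}\le2^{-\Lambda}$, the error of AMBLE is negligible. The space bound follows from Lemma 4.5 and $pn\le\Lambda^{O(\ell/h)}S$. ∎

### 4.2 Adaptive queries

In the *random-neighbor model*, a query asks for a uniform vertex or for a uniform neighbor of a previously returned vertex.

**Corollary 4.6.** *For constant $Q$, every adaptive algorithm making $Q$ such queries can be simulated with error $1/\mathrm{poly}(n)$ in one pass over a fully-dynamic stream, using $\tilde O\big(n(m/n^2)^{1/Q}\big)$ bits.*

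*Proof.* The $i$-th query either asks for a new vertex or refers to one of the $i-1$ earlier answers. The possible query patterns thus form $Q!$ forests on $Q$ nodes.

An attempt picks one forest uniformly and samples an independent walk for each of its trees. It then runs the algorithm on these answers with fresh coins, and accepts if the algorithm's queries follow the chosen forest. With exact samples, each transcript is accepted with $1/Q!$ times its true probability. We run $O(Q!\log n)$ attempts in parallel and return the first accepted transcript. Each tree has $S\le2n(m/n^2)^{1/Q}$, so Theorem 4.1 gives the bound. ∎

The corollary applies to all constant-query testers in this model, with one-sided or two-sided error. It also applies to the PageRank estimator of [17], for constant reset probability and constant additive error.

### 4.3 Return probabilities and the spectrum

Let $\tau_j$ be the probability that the $j$-step walk ends at its start. Then $\tau_j$ is the $j$-th moment of the *spectral distribution*, which is the uniform distribution on the eigenvalues of the transition matrix. A simpler algorithm estimates these moments, with no dependence on $m$.

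**Theorem 4.7.** *There are constants $c,C'>0$ such that, for $C'/\log n\le\varepsilon\le1$, the spectral distribution of any graph can be estimated to Wasserstein distance $\varepsilon$, with probability $9/10$, in one pass over a fully-dynamic stream and $\tilde O(n^{1-c\varepsilon})$ bits.*

*Proof.* Consider tables $g_1,\dots,g_j:V\to V$ whose entries $g_i(v)$ are independent uniform neighbors of $v$. Let $F$ be the number of fixed points of $g_j\circ\dots\circ g_1$, so that $\mathbb EF=n\tau_j$.

Two trajectories that use the same table entry end at the same vertex. Distinct fixed points therefore use disjoint sets of entries, and changing one entry changes $F$ by at most 1. The Efron–Stein inequality gives $\mathrm{Var}\,F\le jn/2$.

Before the stream, keep each entry independently with probability $p_j$, and compute the kept entries with $L_0$-samplers. Let $Y$ count the fixed points all of whose entries are kept. Given $F$, the variable $Y$ is binomial with parameters $F$ and $p_j^{\,j}$. Hence $Y/(np_j^{\,j})$ has mean $\tau_j$ and variance at most $j/(2n)+1/(np_j^{\,j})$. For $p_j=n^{-1/(2j)}$, the variance is at most $2j/\sqrt n$. The space is $\tilde O(jp_jn)$, if we abort in the unlikely event that too many entries are kept.

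Do this for all $j\le K=\lceil C''/\varepsilon\rceil$, where $C''$ is a large constant. For $C'$ large enough, Chebyshev's inequality shows that all $K$ estimates are within $4^{-K}$ of the truth with probability $9/10$.

As in [6], output any distribution on $[-1,1]$ whose moments are within $4^{-K}$ of the estimates. By [19, Prop. 1], two distributions on $[-1,1]$ with vectors $\alpha,\beta$ of first $K$ moments are at Wasserstein distance $O(1/K+3^K\|\alpha-\beta\|_2)$. Here this is at most $\varepsilon$. ∎

## 5. Lower bounds

All streams in this section are insertion-only, and the algorithm is not charged for its random bits.

We reduce from a partial version of hidden hypermatching. Alice holds a uniform string $B\in\{0,1\}^N$. Bob holds a uniform sequence $M$ of $R$ disjoint $t$-tuples of indices. Let $MB\in\{0,1\}^R$ list the parities of $B$ on these tuples. Bob also holds $w=MB\oplus(\theta,\dots,\theta)$, and must guess the bit $\theta$ from one message sent by Alice.

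The next lemma follows the method of [11, 23]. We need explicit parameters, so we prove it in Appendix A.3.

**Lemma 5.1.** *Let $22tR\le N$, $0<\kappa\le1/6$ and $\sigma=\kappa N/(4R^{1/t})$. If Alice sends at most $\sigma/2$ bits, then the probabilities that Bob accepts under $\theta=0$ and under $\theta=1$ differ by at most $3\kappa^{t/2}+4\cdot2^{-\sigma/(2t)}$.*

### 5.1 Sampling a walk

**Theorem 5.2.** *There is a constant $C$ such that, for $n\ge(\ell D^{\ell/h})^C$, every sampler with error at most $D^{-8\ell}$ uses $\Omega(D^{-18\ell/h}S)$ bits. In particular, sampling a $k$-step walk with error $2^{-8(k+1)}$ takes $\Omega(S)$ bits, with an absolute implied constant.*

*Proof.* Alice hides her bits in the degrees of vertices. Bob then builds copies of $\mathcal T$ whose probability depends on the parities of these bits.

Let $N=\lfloor n/4\rfloor$. The construction uses a set $H$ of $t$ internal nodes and a multiplicity $g$, chosen in one of two ways:

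1. $H$ consists of all $k$ internal nodes, and $g=1$.
2. $H$ consists of $h$ pairwise non-adjacent internal nodes other than $o$, and $g=\min\{\lfloor m/n\rfloor,\lfloor N/(22\ell)\rfloor\}$.

Let $R=\lfloor N/(22\ell g)\rfloor$. Then $22tR\le N$ and $Rg\ge n/(200\ell)$.

*The graph.* There are vertices $u_{j,0},u_{j,1}$ for each $j\in[N]$, and a pool of $g$ further vertices. Alice joins each $u_{j,B_j}$ to the whole pool, and we call these vertices *loaded*. She then sends the sampler's memory to Bob.

For each tuple $e=(j_x)_{x\in H}$, Bob draws bits $(c_x)_{x\in H}$ uniformly subject to having parity $w_e$. He inserts $g$ copies of $\mathcal T$. All copies of a node $x\in H$ are identified with $u_{j_x,c_x}$, and the copies of the other nodes are new vertices.

The graph is simple, because $g=1$ or $H$ has no adjacent nodes. It uses at most $2N+g+Rg\ell\le n$ vertices and at most $Ng+Rg\ell\le m$ edges.

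*The test.* Bob accepts if, for some tuple $e$, the sampled walk maps every node $x$ to a copy of $x$ built for $e$.

Fix $e$, and let $\lambda_x$ indicate that $u_{j_x,c_x}$ is loaded. The vector $(\lambda_x)_{x\in H}$ is uniform among those of parity $t+\theta$. Put $\lambda_x=0$ for $x\notin H$. Let $\mathrm{ch}(x)$ be the number of children of $x$, and let
$$f_x(\lambda)=(\deg_{\mathcal T}x+\lambda)^{-\mathrm{ch}(x)}.$$

The walk $W$ starts at a copy of $o$ with probability $g/n$. From a copy of $x$, it moves to a copy of a given child with probability $1/(\deg_{\mathcal T}x+\lambda_x)$. For $x\in H$, this is because $g$ of the $g(\deg_{\mathcal T}x+\lambda_x)$ neighbors are such copies. Averaging over $\lambda$ and summing over the tuples, $W$ is accepted with probability
$$\frac{Rg}{n}\prod_{x\notin H}f_x(0)\left(\prod_{x\in H}\frac{f_x(0)+f_x(1)}2+(-1)^{t+\theta}\prod_{x\in H}\frac{f_x(0)-f_x(1)}2\right).$$
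For internal $x$ we have $f_x(0)-f_x(1)\ge f_x(0)/(D+1)$, and $\prod_xf_x(0)\ge D^{-\ell}$. Since $D\ge2$ and $\ell\ge3$, the two values of $\theta$ give probabilities that differ by at least
$$\frac1{100\ell}\,D^{-\ell}(2D+2)^{-\ell}\ge D^{-7\ell}=:\gamma.$$
For the sampler's output, the difference is at least $\gamma-2D^{-8\ell}\ge3\gamma/4$.

*The bound.* Take $\kappa=D^{-18\ell/t}$, so that $3\kappa^{t/2}\le\gamma/4$. In choice 1, $R\le n$. In choice 2, $R\le n^2/m$, because either $g\ge m/(2n)$ or $R=1$. Using the choice that corresponds to the larger term of $S$, we get
$$\sigma\ge D^{-18\ell/h}S/40.$$
As $S\ge\sqrt n$, the hypothesis on $n$ ensures $4\cdot2^{-\sigma/(2t)}<\gamma/2$. By Lemma 5.1, the sampler uses more than $\sigma/2$ bits. ∎

### 5.2 The spectrum

The cycle instances of Verbin and Yu [23] show that the exponent in Theorem 4.7 has the right form.

**Theorem 5.3.** *For $1/\log n\le\varepsilon\le\varepsilon_0$, where $\varepsilon_0$ is a small constant, estimating the spectral distribution to Wasserstein distance $\varepsilon$ with probability $9/10$ takes $\Omega(n^{1-O(\varepsilon)})$ bits.*

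*Proof.* Let $t=\lfloor c/\varepsilon\rfloor\ge2$ for a small constant $c$. Let $N=\lfloor n/4\rfloor$ and $R=\lfloor N/(22t)\rfloor$. For $j\in[N]$ and $b\in\{0,1\}$, Alice inserts the edge $u_{j,b}v_{j,b\oplus B_j}$. For each tuple $e=(j_1,\dots,j_t)$ and each $b$, Bob inserts $v_{j_i,b}u_{j_{i+1},b}$ for $i<t$, and also $v_{j_t,b}u_{j_1,b\oplus w_e}$.

Each tuple yields two cycles of length $2t$ if $\theta=0$, and one cycle of length $4t$ if $\theta=1$. All other components are single edges or vertices.

If $\theta=0$, every eigenvalue lies in $\Sigma=\{\cos(\pi i/t):i\in\mathbb Z\}$. If $\theta=1$, each long cycle has $\Omega(t)$ eigenvalues $\cos(\pi i/(2t))$, with $i$ odd, at distance $\Omega(1/t)$ from $\Sigma$. The two spectral distributions are therefore at distance $\Omega(1/t)$, which exceeds $2\varepsilon$ for small $c$. An estimator thus reveals $\theta$, and Lemma 5.1 with $\kappa=1/10$ gives the bound $\Omega(n^{1-1/t})$. ∎

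### 5.3 Discussion

**On the two terms.** The term $n^{1-1/k}$ is the cost of knowing $k$ degrees along one walk. The second term arises when the walks pass through about $n^2/m$ hubs, hidden among $\Theta(n)$ vertices of degree $m/n$. Adjacent hubs do not add to this cost, by (4), which is why its exponent involves $h$ rather than $k$.

**On the error.** Theorem 5.2 needs the error to be below a constant that depends on $\mathcal T$. We do not determine the best exponent for a large error such as $1/3$.

## 6. Conclusions

Random order is not needed to sample short random walks in sublinear space. For every fixed tree and small error, the one-pass space complexity is $\tilde\Theta(n^{1-1/k}+n(m/n^2)^{1/h})$, with or without deletions. Return probabilities and the spectrum can be estimated in sublinear space even at densities where sampling a two-step walk takes $\Omega(n)$ bits.

## Appendix A. Additional theoretical results

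### A.1 Degree estimates

*Proof of Lemma 4.2.* Fix $y$, $i$ and a non-isolated vertex $v$ of degree $d$. Let $\mu$ be the corresponding minimum, and let $\rho=\Pr(\xi_{y,i}(v,w)\le t)$.

For $t\le\Lambda/d$ we have $d\rho\le\Lambda+1$. The Bonferroni inequalities and $8\Lambda$-wise independence give
$$\big|\Pr(\mu>t)-(1-\rho)^d\big|\le\binom d{8\Lambda}\rho^{8\Lambda}\le2^{-\Lambda}.$$
Also $|(1-\rho)^d-e^{-dt}|\le2^{1-\Lambda}d$. For $t\ge\Lambda/d$, both $\Pr(\mu>t)$ and $e^{-dt}$ are then negligible by monotonicity. So $\mu$ is within negligible Kolmogorov distance of an exponential of rate $d$. As $\mu\le\Lambda$, the quantity $|d\,\mathbb E\mu-1|$ is negligible too.

Kolmogorov distance is subadditive under sums of independent variables. An average of $L$ standard exponentials deviates from 1 by more than $1/(2\ell)$ with probability at most $2e^{-L/(16\ell^2)}=2e^{-\Lambda}$. A union bound proves the first claim.

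For the second claim, fix $\omega$. For $y\ne o$ and $v=\omega(y^-)$, let $Y_y=d(v)X_y(v)$ if this value is within $1/(2\ell)$ of 1, and let $Y_y=0$ otherwise. The $Y_y$ are independent, because they use different hash functions. Their means are 1 up to negligible terms, since $d(v)X_y(v)\le n\Lambda$ always. Their product is at most 2. The claim follows from $\hat P(\omega)\mathbf 1_{\mathcal A}=P(\omega)\mathbf 1_{\mathcal A}\prod_yY_y$. ∎

### A.2 Recovering the sample

We need two elementary facts.

**Fact A.1.** *A sum $Y$ of $\Lambda$-wise independent $[0,1]$-valued variables with $\mathbb EY\le\mu$ exceeds $2(\mu+\Lambda)$ with probability at most $2^{-\Lambda}$.*

*Proof.* For $j<\Lambda$ we have $\mathbb E[Y^{j+1}]\le(\mu+j)\mathbb E[Y^j]$. Apply Markov's inequality to $Y^\Lambda$. ∎

**Fact A.2.** *Let $s,K\ge1$ and $c\ge0$ be integers. There is a linear sketch of $s(c+1)K\cdot\mathrm{poly}(\Lambda)$ bits for 0/1 matrices with $2^{O(\Lambda)}$ entries, with the following properties.*

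1. *It reports only positions of ones. If $c=0$, it reports only complete rows.*
2. *Suppose the ones are covered by $s$ rows and $c$ columns. Then a one that is outside these columns, and whose row has at most $K$ ones, is reported with probability at least $1-2^{-\Lambda}$.*

*Proof.* Using pairwise independent functions, hash the rows into $4s$ groups and the columns into $\max\{1,4c\}$ groups. For each pair of groups, keep the number of ones and a deterministic $K$-sparse recovery sketch, namely $2K$ power sums over a prime field. Decode the cells that have at most $K$ ones.

With probability at least $1/2$, the row of a given one collides with no other covering row, and its column collides with no covering column. Its cell then contains only ones from its own row. Repeat $\Lambda$ times. ∎

*Proof of Lemma 4.5.* We sketch the matrices below by Fact A.2, with $K$ a large constant multiple of $\ell L\Lambda$ and $s=\lceil Kpn\rceil$. An edge update changes $\mathrm{poly}(\ell,\Lambda)$ entries, which are determined by the hash functions.

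All size bounds below come from Fact A.1 and hold simultaneously except with negligible probability. We also assume the first conclusion of Lemma 4.2, and hence (3).

*Isolated vertices.* For each internal $x$, keep a degree counter for the $O(pn+\Lambda)$ vertices with $U_x(v)\le p$. This identifies the selected internal slots of isolated vertices, and so their selected loop links. In the rest of the proof, only edges of $E$ are counted.

*Slots.* For each internal $x$ and finite class $a$, form a matrix with rows $v$ and columns $(y,i,w)$, where $y$ is a child of $x$. An entry is 1 if
$$vw\in E,\qquad U_x(v)\le q(a),\qquad \xi_{y,i}(v,w)\le\Lambda/a.$$
Sketch it with $c=0$.

There are $O(m\ell L\Lambda/a)$ entries that meet the first and third conditions. Given $\xi$, the expected number of nonzero rows is thus at most
$$q(a)\min\{n,\,O(m\ell L\Lambda/a)\}=O(\ell L\Lambda\,pn),$$
by (2). So at most $s$ rows are nonzero.

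Let $(x,v)$ be a selected slot of class $a$. Since $d(v)\le5a$, row $v$ has at most $K$ ones and is reported. Since $\Lambda/d(v)\le\Lambda/a$, the row has a one for each pair $(y,i)$. Conversely, any reported row with a one for each $(y,i)$ contains all the minimizers. It therefore determines the estimates and the class of its slot, and whether the slot is selected. This identifies the selected internal slots exactly.

*Links whose two classes exceed $\Delta/p$.* These links have rate $p/\Delta$. For each $y$, sketch the one-column matrix whose rows are the pairs $(v,w)$, with a one if $vw\in E$ and $A_y(v,w)\le p/\Delta$. It has $O(pn+\Lambda)$ ones, and all of them are reported.

*Other links.* Fix an edge of $\mathcal T$ and classes for its ends. Name the ends $x$ and $z$ so that their classes satisfy $a\le b$, where $a\le\Delta/p$. Put $\alpha=q(a)$, $\beta=q(b)$ and $\rho=r(a,b)$. Form the matrix whose entry $(v,w)$ is 1 if $vw\in E$, $U_x(v)\le\alpha$, $U_z(w)\le\beta$, and the $A$-value of the corresponding link is at most $\rho$. Sketch it with $c=4\Lambda$.

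Call a column $w$ *active* if $U_z(w)\le\beta$. Call an active column *heavy* if $d(w)>\beta m$, and *light* otherwise. The expected number of heavy columns is at most 2, so there are at most $c$ of them. Fact A.1, applied to the degrees divided by $\beta m$, shows that the light columns have total degree $O(\Lambda\beta m)$.

We claim that at most $s$ rows have a one in a light column.

- If $a\le\Delta$, then $\alpha=p$, and only $O(pn+\Lambda)$ rows pass the test on $U_x$.
- If $a>\Delta$, then $\alpha\beta\rho\le p/\Delta$. Given $U_z$, only $O(\Lambda\beta\rho m+\Lambda)$ edges into light columns pass the test on $A$. Given $A$ as well, only $O(\Lambda\alpha\beta\rho m+\Lambda)=O(\Lambda pn)$ of their rows pass the test on $U_x$.

Hence the ones are covered by $s$ rows and the heavy columns.

Finally, consider a selected link with these classes, and its entry $(v,w)$. By the equality case of (2), $\beta\rho\le1/a$. Every row of degree at most $5a$, including row $v$, therefore has $O(\Lambda)\le K$ ones. Column $w$ is light: if $\beta<1$ then $\beta m\ge bpn\ge5b\ge d(w)$, and if $\beta=1$ then $d(w)\le m$. So the entry is reported.

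All reported pairs are edges of $G$. Knowing the selected slots and their classes, we test each reported pair against the definition of a selected link.

There are $O(\ell\log^2n)$ matrices in all, which gives the space bound. ∎

### A.3 Hidden hypermatching

*Proof of Lemma 5.1.* By averaging over the random bits, we may assume that Alice's message is a function of $B$. The messages whose preimage has density below $2^{-\sigma}$ have total probability at most $2^{-\sigma/2}$. Fix any other message and condition on it. For $J\subseteq[N]$, let $\beta_J=\mathbb E[(-1)^{\sum_{j\in J}B_j}]$.

The Kahn–Kalai–Linial inequality [16] (see also [11]) states that, for the uniform distribution on a set of density at least $2^{-\sigma}$,
$$\sum_J\rho^{|J|}\beta_J^2\le4^{\rho\sigma}\qquad(0\le\rho\le1).$$
Taking $\rho=\min\{1,i/\sigma\}$ gives $\sum_{|J|=i}\beta_J^2\le(4\max\{i,\sigma\}/i)^i$.

Let $\mathrm{TV}_M$ be the total variation distance between the law of $MB$ and the uniform law. By Cauchy–Schwarz and Parseval, $4\,\mathrm{TV}_M^2$ is at most the sum of $\beta_J^2$ over the nonempty unions $J$ of tuples of $M$. The union of $j$ given tuples is a uniform set of size $tj$. Hence
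$$4\,\mathbb E[\mathrm{TV}_M^2]\le\sum_{j=1}^R\frac{\binom Rj}{\binom N{tj}}\sum_{|J|=tj}\beta_J^2\le\sum_{j=1}^R\left[\frac{eR}{j}\Big(\frac{4\max\{tj,\sigma\}}N\Big)^t\right]^j.$$
If $tj\le\sigma$, the bracket is at most $e\kappa^t\le1/2$. Otherwise it is at most $e(4tR/N)^t\le1/2$. The sum is thus at most $2e\kappa^t+2\cdot2^{-\sigma/t}$, and
$$\mathbb E[\mathrm{TV}_M]\le1.5\,\kappa^{t/2}+2^{-\sigma/(2t)}.$$

Now add back the rare messages. Under either value of $\theta$, Bob's view is within $1.5\kappa^{t/2}+2\cdot2^{-\sigma/(2t)}$ of the view in which $w$ is uniform and independent of everything else. The triangle inequality completes the proof. ∎
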